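\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\d}{\mathrm{d}}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Arithmetic of a determinant\\ involving four odd zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Zudilin's theorem that $\zeta(5)$, $\zeta(7)$,
$\zeta(9)$, and $\zeta(11)$ cannot all be rational. One determinant is
written in two bases: partial fractions give its denominator, and
Chebyshev--Markov functions give its size. The proof uses neither the
saddle-point method nor machine computation, and it ends with the
inequality $25\pi^2>244$.
\end{abstract}

\section{Introduction}
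\label{sec:1}
For two decades after Ap\'ery's proof~\cite{Ap} of the irrationality
of~$\zeta(3)$, nothing comparable was known about
$\zeta(5),\zeta(7),\dots$\,. Then K.~Ball and T.~Rivoal~\cite{BR} showed
that infinitely many of these numbers are irrational, by summing rational
functions whose symmetry removes the even zeta values. Differentiating
twice before summing removes $\zeta(3)$ as well. In this way
Rivoal~\cite{Ri} found an irrational number among
$\zeta(5),\zeta(7),\dots,\zeta(21)$, and W.~Zudilin~\cite{Zu1} found one
among
\begin{equation}
\zeta(5),\quad\zeta(7),\quad\zeta(9),\quad\zeta(11).
\label{eq:1.1}
\end{equation}
Zudilin's linear forms depend on fourteen tuned parameters. Their size is
obtained by the saddle-point method, and their denominators from a step
function described by some two hundred intervals. His later elementary
argument~\cite{Zu3} avoids these steps, but needs all the odd values from
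$\zeta(5)$ to~$\zeta(25)$.

Another approach replaces a single linear form by a determinant of linear
forms; see \cite{Zu2} and~\cite{Br}. In September 2026,
A.~Fauzan~\cite{Fa} used Hankel determinants to prove that $\zeta(5)$
itself is irrational. M.~Davidson~\cite{Da} gave a second proof, as well as
a separate argument for several finite sets of odd zeta values, including
the pair $\zeta(5),\zeta(7)$. These results are stronger than Zudilin's,
but they require delicate estimates. In~\cite{Da}, for instance, valuations
in several ranges of primes are weighed against logarithmic potentials or
contour integrals, and the comparison is settled by numerical certificates.

Our purpose is to show that for the four numbers~\eqref{eq:1.1} the
determinant method can be carried out entirely by hand. Apart from calculus
and linear algebra, we use only the prime number theorem.

The closest constructions are those of \cite[Section~2.5]{Da}, of
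S.~Fischler, L.~Lai, J.~Sprang, and Zudilin~\cite{FLSZ}, and of
Lai~\cite{La}. Like theirs, our determinant is, up to a change of basis, a
Hankel determinant of series of rational functions. Several devices below
also occur in those papers: bounding valuations by ranks~\cite{Da,La},
bounding the size by a triangular change of basis~\cite{FLSZ}, and proving
non-vanishing modulo an auxiliary prime (\cite{La}, after~\cite{LS}). The
simplification comes from working with \emph{all} proper rational functions
having poles of order at most~$5$ at $1,\dots,N$, with no prescribed zeros.
This space has two classical bases. In the basis of partial fractions the
denominators can be read off directly, and no factorials occur. In the basis
of Chebyshev--Markov functions (see, e.g.,~\cite{BE}) the matrix entries grow
only polynomially in~$N$.

The determinant is defined in Section~\ref{sec:2}. Assuming the
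numbers~\eqref{eq:1.1} to be rational, we bound its denominator in
Section~\ref{sec:3} and show in Section~\ref{sec:4} that it is non-zero
infinitely often. Section~\ref{sec:5} bounds its absolute value, and
Section~\ref{sec:6} compares the two bounds.

\section{Construction of linear forms\\ and of their determinant}
\label{sec:2}
Let $N\ge2$ be an integer, and let $\mathcal R$ be the real vector space
with basis consisting of the constant~$1$ and the fractions
$$
R_{js}(t):=\frac1{(t-j)^s},\qquad j=1,\dots,N,\quad s=1,\dots,10.
$$
For $R\in\mathcal R$ we have $R''(t)=O(t^{-3})$ as $t\to\infty$, so we may set
\begin{equation}
L(R):=\frac12\sum_{m=1}^\infty\bigl(R''(N+m)-R''(1-m)\bigr).
\label{eq:2.1}
\end{equation}
Put $z_s:=2\zeta(s+2)$ for $s=3,5,7,9$, and $z_s:=0$ for $s=1$ and for
even~$s$. Define a second linear functional $L_0$ on~$\mathcal R$ by
$L_0(1):=0$ and
\begin{equation}
L_0(R_{js})=\lambda_{js}
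:=\binom{s+1}2\Biggl(z_s-\sum_{\substack{1\le k\le N\\k\ne j}}
\frac{\sgn(k-j)}{(k-j)^{s+2}}\Biggr).
\label{eq:2.2}
\end{equation}

\begin{lemma}
\label{lem:1}
If $R\in\mathcal R$ and $R(t)=O(t^{-2})$ as $t\to\infty$, then $L(R)=L_0(R)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:2.1},
$$
L(R_{js})=\binom{s+1}2\sum_{k\in\mathbb Z\setminus[1,N]}
\frac{\sgn(k-j)}{(k-j)^{s+2}}.
$$
Extended over all integers $k\ne j$, the sum would equal $2\zeta(s+2)$ for
odd~$s$ and $0$ for even~$s$. Hence $L(R_{js})=\lambda_{js}$ for $s\ge2$,
while $L(R_{j1})=\lambda_{j1}+2\zeta(3)$. Thus $L(R)-L_0(R)$ is $2\zeta(3)$
times the sum of the residues of~$R$. This sum vanishes when $R(t)=O(t^{-2})$.
\end{proof}

We study the symmetric matrix $M$ of order $5N$ with entries
$$
M_{is,ju}:=L(R_{is}R_{ju}),\qquad 1\le i,j\le N,\quad 1\le s,u\le5,
$$
and its determinant
$$
\Delta_N:=\det M.
$$
Lemma~\ref{lem:1} and the partial-fraction expansion of $R_{is}R_{ju}$ give
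\begin{equation}
\begin{aligned}
M_{js,ju}&=\lambda_{j,s+u},\\
M_{is,ju}&=\sum_{l=0}^{s-1}\binom{-u}l\frac{\lambda_{i,s-l}}{(i-j)^{u+l}}
+\sum_{l=0}^{u-1}\binom{-s}l\frac{\lambda_{j,u-l}}{(j-i)^{s+l}}
\qquad(i\ne j).
\end{aligned}
\label{eq:2.3}
\end{equation}
In particular, each entry is a linear form in $1$ and the
numbers~\eqref{eq:1.1}, with rational coefficients.

\section{Arithmetic of the determinant}
\label{sec:3}
In this section and the next we \emph{assume that the
numbers~\eqref{eq:1.1} are rational}, with common denominator $d\ge1$.
Write $D_N:=\operatorname{lcm}(1,\dots,N)$ and introduce the positive
rational number
\begin{equation}
\Phi_N:=\prod_{N/2<p\le N}p^{\,40N-84(N-p)}.
\label{eq:3.1}
\end{equation}
Here and below $p$ denotes a prime. A rational number $a$ is called
$p$-integral if $\ord_pa\ge0$.

\begin{lemma}
\label{lem:2}
If $N>2d$, then $d^{5N}D_N^{40N}\Phi_N^{-1}\Delta_N\in\mathbb Z$.
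\end{lemma}

\begin{proof}
From~\eqref{eq:2.2} we get $dD_N^{s+2}\lambda_{js}\in\mathbb Z$, and then
from~\eqref{eq:2.3} we get $dD_N^{s+u+2}M_{is,ju}\in\mathbb Z$. So $dM$
becomes an integer matrix when, for every $(j,s)$, the row and the column
with this index are multiplied by $D_N^{s+1}$. Since
$\sum_{s=1}^5(s+1)=20$, it follows that
$$
d^{5N}D_N^{40N}\Delta_N\in\mathbb Z.
$$
It remains to prove that
\begin{equation}
\ord_p\Delta_N\ge-84(N-p)\qquad\text{for}\quad N/2<p\le N.
\label{eq:3.2}
\end{equation}

Such a prime does not divide~$d$, and the only non-zero multiples of~$p$
among the differences $k-j$, $1\le j,k\le N$, are~$\pm p$. They occur only
when $j$ belongs to the set
$$
J:=\{1,\dots,N-p\}\cup\{p+1,\dots,N\},\qquad |J|=2(N-p).
$$
Hence $\ord_p\lambda_{js}\ge-(s+2)$ for $j\in J$, and
$\ord_p\lambda_{js}\ge0$ for $j\notin J$.

For every $j\in J$ and every $s$, multiply the row and the column $(j,s)$
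of~$M$ by~$p^{s+1}$. The resulting matrix $M'$ satisfies
\begin{equation}
\det M'=p^{40|J|}\Delta_N.
\label{eq:3.3}
\end{equation}
By~\eqref{eq:2.3}, the entry $M'_{is,ju}$ is $p$-integral if $i,j\in J$ or
if $i,j\notin J$. If $i\in J$ and $j\notin J$, then $p\nmid i-j$. In this
case the factor $p^{s+1}$ makes every term in~\eqref{eq:2.3} $p$-integral,
except possibly the term $l=0$ of the first sum. Therefore
$$
M'=A+p^{-1}(B+B^{\mathsf T}),
$$
where $A$ and $B$ have $p$-integral entries and
$$
B_{is,ju}=\begin{cases}
p^{s+2}\lambda_{is}\cdot(i-j)^{-u}&\text{if $i\in J$ and $j\notin J$},\\
0&\text{otherwise}.
\end{cases}
$$
For fixed $i\in J$, the five rows $(i,s)$ of~$B$ are multiples of one
vector, so $\rank(B+B^{\mathsf T})\le2|J|$. Consequently the polynomial
$\det(A+X(B+B^{\mathsf T}))$, whose coefficients are $p$-integral, has
degree at most $2|J|$ in~$X$. Taking $X=1/p$ gives
$\ord_p\det M'\ge-2|J|$. By~\eqref{eq:3.3} we obtain
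$\ord_p\Delta_N\ge-42|J|$, which is~\eqref{eq:3.2}.
\end{proof}

\section{Non-vanishing of the determinant}
\label{sec:4}
When $N=2p$, the rescaled matrix splits modulo~$p$ into copies of one fixed
block, which we describe first. For a Laurent polynomial
$F=\sum_kF_kq^k$ put
$$
\ell(F):=F_1+F_2-F_{-1}-F_{-2}.
$$
Then
\begin{equation}
\ell\bigl((1+q^{\pm1})^s\bigr)=\pm\binom{s+1}2,\qquad s\ge0.
\label{eq:4.1}
\end{equation}
The ten functions $(1+q^{\pm1})^s$, $1\le s\le5$, form a basis of the space
$V$ of Laurent polynomials that have exponents in $[-5,5]$ and vanish at
$q=-1$. Let $G$ be the integer matrix of the bilinear form
$(F,H)\mapsto\ell(FH)$ in this basis.

\begin{lemma}
\label{lem:3}
The matrix $G$ is non-singular.
\end{lemma}

\begin{proof}
Suppose that $F=(1+q)\sum_{k=1}^{10}c_kq^{k-6}$ satisfies $\ell(FH)=0$ for
all $H\in V$, and put $c_k:=0$ for $k=-2,-1,0,11,12,13$. The choice
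$H=(1+q)q^{5-m}$ gives
$$
c_{m+3}+3c_{m+2}+3c_{m+1}-3c_{m-1}-3c_{m-2}-c_{m-3}=0,\qquad m=1,\dots,10.
$$
This recurrence has characteristic polynomial $(X+1)^3(X^3-1)$. Hence
$$
c_k=(-1)^kP(k)+\omega_k,\qquad -2\le k\le13,
$$
where $P$ is a polynomial of degree at most~$2$ and the sequence $\omega_k$
has period~$3$. The equalities $c_{-1}=c_{11}$ and $c_0=c_{12}$ show that
$P(X+12)-P(X)$, which has degree at most~$1$, vanishes at $-1$ and~$0$.
So $P$ is constant. Now $c_{-2}=c_{13}$ gives $P=0$, and
$c_{-2}=c_{-1}=c_0=0$ gives $\omega_k=0$ for all~$k$. Thus $F=0$.
\end{proof}

\begin{lemma}
\label{lem:4}
If $p\nmid d\cdot\det G$, then $\Delta_{2p}\ne0$.
\end{lemma}

\begin{proof}
Let $N=2p$. Exactly one term of the sum in~\eqref{eq:2.2} has denominator
divisible by~$p$, namely the one with $|k-j|=p$. Hence, for $1\le j\le p$,
\begin{equation}
p^{s+2}\lambda_{js}\equiv-\binom{s+1}2,\qquad
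(-p)^{s+2}\lambda_{j+p,s}\equiv\binom{s+1}2\pmod p.
\label{eq:4.2}
\end{equation}
Consider the $p$-integral matrix $M''$ with entries $p^{s+u+2}M_{is,ju}$.
If $p\nmid i-j$, then \eqref{eq:2.3} gives
$\ord_pM_{is,ju}\ge-\max\{s,u\}-2$, so the corresponding entry of $M''$
vanishes modulo~$p$. Thus $M''$ is block diagonal modulo~$p$, with one block
of order~$10$ for each pair of poles $\{j,j+p\}$.

Fix such a pair and put $q=(t-j)/(j+p-t)$, so that
$$
(1+q^{-1})^s=p^sR_{js},\qquad(1+q)^s=(-p)^sR_{j+p,s}.
$$
Up to the signs of its rows and columns, the block is the matrix of the form
$p^2L_0(FH)$ in the basis used to define~$G$. By \eqref{eq:4.1}
and~\eqref{eq:4.2}, the functionals $p^2L_0$ and $\ell$ agree modulo~$p$ on
$(1+q^{\pm1})^s$ for $0\le s\le10$. These functions span over~$\mathbb Z$
all Laurent polynomials with integer coefficients and exponents in
$[-10,10]$, including the products $FH$ in question. So each block is
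congruent to~$G$, up to those signs, and
$$
\det M''\equiv\pm(\det G)^p\not\equiv0\pmod p.
$$
Since $\det M''=p^{40N}\Delta_N$, the claim follows.
\end{proof}

\section{Analytic estimate of the determinant}
\label{sec:5}
This section does not use the rationality assumption, and all implied
constants are absolute. Put
$$
x:=\frac{2t-N-1}N,\qquad y:=\sqrt{1-x^2}.
$$
We take $y>0$ on $-1<x<1$, and either branch on each of the rays $x>1$ and
$x<-1$. At the pole $t=j$ write $x=x_j=\cos\theta_j$ and
$y=y_j=\sin\theta_j$, where $0<\theta_j<\pi$. The points $x_j$ are the
midpoints of $N$ equal subintervals of $[-1,1]$; in particular,
$Ny_j^2\ge1$.

Define
$$
v_j:=\frac{1-xx_j+yy_j}{x-x_j},\qquad\text{so that}\quad
\frac1{v_j}=\frac{1-xx_j-yy_j}{x-x_j};
$$
the second formula follows from $(1-xx_j)^2-y^2y_j^2=(x-x_j)^2$. For real
$x$ with $|x|>1$ the two expressions are complex conjugate, so $|v_j|=1$
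there. For $i\ne j$, the addition formulae give
\begin{equation}
\log|v_i|\,\big|_{t=j}=g(\theta_i,\theta_j),\qquad\text{where}\quad
g(\theta,\varphi):=\log\biggl|
\frac{\sin\frac12(\theta+\varphi)}{\sin\frac12(\theta-\varphi)}\biggr|.
\label{eq:5.1}
\end{equation}
For $1\le j\le N$ and $1\le s\le5$, the \emph{Chebyshev--Markov function}
$T_{js}$ is
$$
T_{js}:=U_{js}+\frac1{U_{js}},\qquad\text{where}\quad
U_{js}:=v_1^5\dotsm v_{j-1}^5\,v_j^s.
$$
It is even in~$y$, hence a rational function of~$t$ whose denominator divides
$(t-1)^5\dotsm(t-j+1)^5(t-j)^s$. Moreover, $|T_{js}|\le2$ for real $x$ with
$|x|>1$. Therefore
$$
f_{js}(t):=T_{js}(t)-T_{js}(\infty)
$$
is a linear combination of the fractions $R_{iu}$ with $u\le5$ and
$(i,u)\le(j,s)$ in the lexicographic order.

\begin{lemma}
\label{lem:5}
Uniformly in the indices, $L(f_{is}f_{ju})=O(N^4)$.
\end{lemma}

\begin{proof}
Differentiation with respect to~$t$ gives
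$$
r_j:=\frac{v_j'}{v_j}=-\frac{y_j}{(t-j)\,y}
=-\frac{Ny_j}{(t-j)\sqrt{(2t-1)(2N+1-2t)}}.
$$
Let $t=N+m$ or $t=1-m$, with $m\ge1$. Each of the three linear factors in
the last denominator has absolute value at least~$m$. Hence $|r_j|\le N/m^2$
and $|r_j'|\le3N/m^3$. At these points $|U_{js}|=1$, and $U_{js}'/U_{js}$
is a sum of at most $5N$ of the functions $r_1,\dots,r_N$, counted with
repetition. It follows that
$$
f_{js}=O(1),\qquad f_{js}'=O(N^2/m^2),\qquad f_{js}''=O(N^4/m^3).
$$
Thus $(f_{is}f_{ju})''=O(N^4/m^3)$, and we sum over~$m$ in~\eqref{eq:2.1}.
\end{proof}

\begin{lemma}
\label{lem:6}
As $N\to\infty$,
$$
|\Delta_N|\le\exp\Bigl(-\frac{25\pi^2}8N^2+o(N^2)\Bigr).
$$
\end{lemma}

\begin{proof}
Let $\kappa_{js}$ be the coefficient of $R_{js}$ in~$f_{js}$. As $t\to j$
we have $v_j\sim Ny_j^2/(t-j)$ and $1/U_{js}\to0$. By~\eqref{eq:5.1},
$$
\log|\kappa_{js}|=s\log(Ny_j^2)+5\sum_{i<j}g(\theta_i,\theta_j)
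\ge5\sum_{i<j}g(\theta_i,\theta_j).
$$
The passage from the $R_{js}$ to the $f_{js}$ is triangular, so
Lemma~\ref{lem:5} yields
$$
|\Delta_N|\prod_{j,s}\kappa_{js}^2
=\bigl|\det\bigl(L(f_{is}f_{ju})\bigr)\bigr|
\le(5N)!\,\bigl(O(N^4)\bigr)^{5N}\le e^{O(N\log N)}.
$$
Since $g$ is symmetric, we obtain
\begin{equation}
|\Delta_N|\le\exp\biggl(-25\sum_{i\ne j}g(\theta_i,\theta_j)
+O(N\log N)\biggr),
\label{eq:5.2}
\end{equation}
where the sum is over ordered pairs.

On $(0,\pi)^2$ the function $g$ is continuous off the diagonal. It is
non-negative, because
$\sin^2\frac12(\theta+\varphi)-\sin^2\frac12(\theta-\varphi)
=\sin\theta\sin\varphi$. The points $(x_i,x_j)$ are the centres of squares
of area $4/N^2$ that tile $[-1,1]^2$. Apply Fatou's lemma to the step
functions equal to $g(\theta_i,\theta_j)$ on the squares with $i\ne j$ and
to~$0$ on the others. This gives
\begin{equation}
\liminf_{N\to\infty}\frac1{N^2}\sum_{i\ne j}g(\theta_i,\theta_j)
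\ge\frac14\int_0^\pi\!\!\int_0^\pi
g(\theta,\varphi)\sin\theta\sin\varphi\,\d\theta\,\d\varphi.
\label{eq:5.3}
\end{equation}
The Fourier series $-\log|2\sin\frac12\theta|=\sum_{k\ge1}k^{-1}\cos k\theta$
shows that
$$
g(\theta,\varphi)=2\sum_{k=1}^\infty\frac{\sin k\theta\,\sin k\varphi}k
\qquad\text{in }L^2\bigl((0,\pi)^2\bigr).
$$
By orthogonality only the term $k=1$ contributes to~\eqref{eq:5.3}, whose
right-hand side is therefore $\frac14\cdot2\cdot(\pi/2)^2=\pi^2/8$.
Substituting in~\eqref{eq:5.2} proves the lemma.
\end{proof}

\section{Irrationality of one of the four numbers}
\label{sec:6}

\begin{theorem}[\cite{Zu1}, Theorem~3]
The set $\{\zeta(5),\zeta(7),\zeta(9),\zeta(11)\}$ contains an irrational
number.
\end{theorem}

\begin{proof}
Suppose that all four numbers are rational, with common denominator~$d$.
Let $N$ be twice a sufficiently large prime. By
Lemmas~\ref{lem:2}--\ref{lem:4},
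$$
I_N:=d^{5N}D_N^{40N}\Phi_N^{-1}|\Delta_N|
$$
is a positive integer. The prime number theorem and partial summation give
$$
\log D_N\sim N,\qquad
\sum_{N/2<p\le N}\log p\sim\frac N2,\qquad
\sum_{N/2<p\le N}(N-p)\log p\sim\frac{N^2}8.
$$
Hence, by~\eqref{eq:3.1},
$$
\lim_{N\to\infty}\frac{\log\bigl(d^{5N}D_N^{40N}\Phi_N^{-1}\bigr)}{N^2}
=40-\frac{40}2+\frac{84}8=\frac{244}8.
$$
Together with Lemma~\ref{lem:6} this yields
$$
0\le\frac{\log I_N}{N^2}\le\frac{244-25\pi^2}8+o(1).
$$
But $25\pi^2>25\cdot3.14^2>246$, a contradiction for large~$N$.
\end{proof}

\begin{rem}
The only choice made in the construction is the pole order~$5$. It is
dictated by the statement, since order~$6$ would bring $\zeta(13)$ into the
matrix~$M$.
\end{rem}

\end{document}
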